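# All-Order Relations for Parton Model Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three relations are derived that hold to all orders in massless perturbative QCD. They fix the unpolarized Bjorken sum rule, the second moment of the Callan-Gross relation and the momentum sum rule in terms of quantities that involve no target. The effect of the running coupling is given by an explicit formula containing only lower orders of dimensionally regularized perturbation theory. The relations are tested against independent calculations through order $\alpha_s^2$. They are then used to obtain new results at order $\alpha_s^3$, among them the four-loop central charge at the Banks-Zaks fixed point.

## 1 Introduction

A sum rule isolates the contribution of a conserved operator to lepton-nucleon scattering, so that the matrix element is known and only a coefficient function has to be computed. Hinchliffe and Kwiatkowski [1] reviewed these coefficients through order $\alpha_s^3$. We use their names for the sum rules. Their MOMENTUM sum rule appears only as a constraint on the gluon distribution, with no prediction for the structure functions.

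The BARYON (Gross Llewellyn-Smith), POLARIZED ISOSPIN (Bjorken) and SECOND ISOSPIN (unpolarized Bjorken) sum rules have since been computed to order $\alpha_s^4$ [2,3]. The singlet second moments are available at order $\alpha_s^3$ [4], with four-loop anomalous dimensions [5]. Beyond fixed order there are two results. The ISOSPIN (Adler) sum rule has no corrections [6]. The generalized Crewther relation [7] makes the Baryon and Polarized Isospin coefficients inverse to the Adler function, up to a multiple of the beta-function.

This leaves three coefficients of conserved operators in unpolarized scattering: the first moment of $F_1$ and the second moments of $F_2$ and $F_L$. We give an all-order relation for each, and determine the multiple of the beta-function as well.

Several ideas are taken from earlier work.

- Crewther [7] obtained a sum rule from a conformal three-point function.
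- Hofman and Maldacena [8] related energy and charge fluxes to such functions. These fluxes have been studied in QCD by Riembau and Son [9].
- For an abstract conformal theory, the link between spin-two sum rules and the energy flux is known [10]. This is the closest earlier work.
- Passing through the critical dimension to recover four-dimensional QCD is the method of Braun, Manashov and collaborators. It has recently been applied to light transforms [11].

To our knowledge the QCD relations (7)–(9), and the formula (18) for their beta-function terms, are new.

Section 2 contains the derivation and Section 3 the tests and applications. Quark masses and higher twist terms are neglected throughout.

### 1.1 *Deep Inelastic Scattering*

We use the $\overline{\rm MS}$ scheme at $\mu^2=Q^2$, with $a=\alpha_s/4\pi$ and $da/d\ln Q^2=-aB(a)$. Here $B=\beta_0a+\beta_1a^2+\dots$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. The parity conserving hadronic tensor is

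$$W^{\mu\nu}=\Big(-g^{\mu\nu}+\frac{q^\mu q^\nu}{q^2}\Big)F_1+\frac{\hat P^\mu\hat P^\nu}{P\cdot q}F_2,\qquad \hat P=P-\frac{P\cdot q}{q^2}\,q, \tag{1}$$

and $F_L=F_2-2xF_1$. The SECOND ISOSPIN sum rule is

$$S=\int_0^1dx\,\big(F_1^{\nu n}-F_1^{\nu p}\big). \tag{2}$$

Vector and axial currents contribute equally to it, so $S$ may be defined by the vector isospin currents $V^a_\mu$ alone.

For the second moments take a current $J_\mu=\bar q\gamma_\mu\lambda q$ with a traceless hermitian flavor matrix $\lambda$. The flavor singlet part is

$$\int_0^1dx\,F_k=\frac{{\rm tr}\lambda^2}{n_f}\Big[C_k^q\,\Sigma+C_k^g\,(1-\Sigma)\Big],\qquad k=2,L. \tag{3}$$

The quark momentum fraction $\Sigma$ evolves according to

$$\frac{d\Sigma}{d\ln Q^2}=-(\gamma_{qq}+\gamma_{gg})(\Sigma-\Sigma_*),\qquad \Sigma_*(a)=\frac{\gamma_{gg}}{\gamma_{qq}+\gamma_{gg}}. \tag{4}$$

The target independent content of the MOMENTUM sum rule is carried by

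$$M_k(a)=C_k^q\,\Sigma_*+C_k^g\,(1-\Sigma_*). \tag{5}$$

At lowest order $M_2=n_f/(n_f+4C_F)$ and $M_L=0$. The connection with the measured moments is spelled out in Section 3.2.

### 1.2 *Quantities Without a Target*

Let a current with polarization vector $\mathbf e$ create a state of mass $Q$ at rest. In $d$ dimensions, rotational invariance forces the mean flux of a conserved quantity in the direction $\mathbf n$ to be proportional to

$$(1-\rho)\,\frac{1-|\mathbf e\cdot\mathbf n|^2}{d-2}+\rho\,|\mathbf e\cdot\mathbf n|^2 . \tag{6}$$

The number $\rho$ is the longitudinal fraction.

- For the energy flux produced by $J_\mu$ we call it $\rho_E$. At $d=4$ this is the ratio $\sigma_L/\sigma_{\rm tot}$ of $e^+e^-$ annihilation.
- For the flux of $I_3$ produced by the charged isospin current we call it $\rho_I$.

We also need two vacuum correlators. The Adler function $D$ is $Q^2d/dQ^2$ of the invariant function in $\langle JJ\rangle$, divided by its value for free quarks. The function $H$ is the same derivative for the spin-two part of the correlator $\langle TT\rangle$ of the energy-momentum tensor, divided by its value for one free Dirac fermion. At lowest order $H=N_cn_f+2(N_c^2-1)$.

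### 1.3 *Sum Rules*

The results of this paper are the following identities between power series in $a$, valid for any $N_c$ and $n_f\ge2$:

$$S=1-\rho_I+B\,K_I, \tag{7}$$

$$\frac{\tfrac34M_L}{M_2-\tfrac14M_L}=\rho_E-B\,K_L, \tag{8}$$

$$\big(M_2-\tfrac14M_L\big)\,H=N_cn_f\,D+B\,K_M. \tag{9}$$

The series $K_i$ are given by Eqn. (18). They begin with

$$K_I=6C_Fa+\dots,\qquad K_L=7C_Fa+\dots,\qquad K_M=-\frac{3(N_c^2-1)\,n_f}{n_f+4C_F}+\dots \tag{10}$$

Eqns. (8) and (9) together determine both $M_2$ and $M_L$.

## 2 Sum Rules in QCD

### 2.1 *QCD at the Critical Point*

The quantities of Section 1 are computed in $d=4-2\epsilon$ dimensions. Positive powers of $\epsilon$ are normally dropped after renormalization, but here we keep them. Eqns. (1) and (6) are used in $d$ dimensions, and $D$ and $H$ are normalized to free correlators in the same dimension. Each quantity is then a double power series in $a$ and $\epsilon$. The anomalous dimensions, and hence $\Sigma_*$, do not depend on $\epsilon$. Only vector currents occur, so no prescription for $\gamma_5$ is needed.

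The coupling now obeys $da/d\ln\mu^2=-a(\epsilon+B)$. It stops running on the critical line $\epsilon=-B(a)$. This is a substitution in formal power series and can be made for any $n_f$.

Define

$$\eta=\frac{d-1}{2(d-2)},\qquad W=M_2-(1-\eta)M_L,$$

$$\Delta_I=S+\rho_I-1,\qquad \Delta_L=\rho_E-\frac{\eta M_L}{W},\qquad \Delta_M=WH-N_cn_fD. \tag{11}$$

We shall show that

$$\Delta_i\big(a,\epsilon=-B(a)\big)=0,\qquad i=I,L,M. \tag{12}$$

Besides the operator product expansion, the derivation uses three published results.

**(A)** On the critical line, correlation functions of gauge invariant operators at separated points obey the conformal Ward identities to all orders in perturbation theory [12].

**(B)** In a $d$-dimensional conformal theory the following hold [13]. Primary operators of different dimension or spin have vanishing two-point function. The functions $\langle JJ\rangle$ and $\langle TT\rangle$ are fixed up to constants $C_J$ and $C_T$. The parity even functions $\langle JJT\rangle$ and $\langle V^aV^bV^c\rangle\propto\varepsilon^{abc}$ each lie in a two-dimensional space of tensor structures. For free fields of unit charge, in common units and with ${\rm tr}\,1=4$,

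$$(C_J,C_T)=(4,\;2d)\ \ \text{(Dirac fermion)},\qquad (C_J,C_T)=\Big(\frac2{d-2},\;\frac{2d}{d-1}\Big)\ \ \text{(complex scalar)}. \tag{13}$$

**(C)** The mean energy or charge flux is an integral, along a light ray at infinity, of the Wightman function $\langle JTJ\rangle$ or $\langle VVV\rangle$, divided by the norm of the state [8,14]. The flux times $C_J$ is therefore a linear function of the three-point function, and this linear function is the same in every theory.

### 2.2 *Derivation of the Relations*

#### OPERATOR PRODUCT EXPANSION

The singlet spin-two operators $O_q$ and $O_g$ have forward matrix elements proportional to $\Sigma$ and $1-\Sigma$, and their sum is $T$. On the critical line $\Sigma_*$ is a constant. By Eqn. (4), the operator

$$O_-=O_q-\Sigma_*T$$

then has the definite dimension $d+2(\gamma_{qq}+\gamma_{gg})$, which differs from $d$.

This operator is primary. A special conformal generator would map it to a gauge invariant operator of canonical dimension $d-1$, that is, to a quark bilinear without derivatives. Lorentz symmetry allows only $\bar q\gamma_\mu q$, and this has the wrong charge conjugation. It follows from (A) and (B) that $\langle O_-T\rangle=0$.

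The singlet spin-two term in the product of two currents is

$$C_k^qO_q+C_k^gO_g=M_k\,T+(C_k^q-C_k^g)\,O_- . \tag{14}$$

Insert the expansion into $\Gamma=\langle J(x)J(0)T(y)\rangle$ and let $x\to0$. Non-singlet operators drop out by flavor symmetry. The operator $O_-$ and all other primaries drop out by (B). Descendants of $T$ are suppressed by powers of $x$. The leading term is thus the position space coefficient of $T$, multiplied by $\langle T(0)T(y)\rangle$.

This coefficient scales as $|x|^{2-d}$, so its Fourier transform is unambiguous. Contact terms cannot contribute, since $\delta^d(x)$ multiplies only operators of dimension at most $d-2$. The Fourier transform, together with the normalization $\langle P|T^{\mu\nu}|P\rangle=2P^\mu P^\nu$, gives the moments

$$m_k=\frac{{\rm tr}\lambda^2}{n_f}\,M_k .$$

Hence $C_Tm_2$ and $C_Tm_L$ are linear functions of $\Gamma$, and these functions too are the same in every theory.

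#### MOMENTUM SUM RULE AND CALLAN-GROSS RELATION

The linear functions can be evaluated on free fields.

- A free Dirac fermion has $m_2=1$ and $m_L=0$. Its pair production tensor is proportional to $\delta_{ij}-n_in_j$, so $\rho_E=0$.
- A free complex scalar has $F_1=0$, so $m_2=m_L=1$. Its production amplitude is proportional to $\mathbf e\cdot\mathbf n$, so $\rho_E=1$.

The improvement term in the scalar $T$ is a total derivative and has no forward matrix element.

Let $\Gamma_f$ and $\Gamma_s$ be the two free three-point functions, each divided by its own $C_J$. They give different fluxes and are therefore independent. By (A) and (B), the QCD function on the critical line is

$$\Gamma=C_J\,(x_f\Gamma_f+x_s\Gamma_s).$$

Apply (C). The integrated flux must equal the energy of the state, so $x_f+x_s=1$. Its longitudinal part gives $x_s=\rho_E$.

Now apply the linear functions for the moments:

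$$m_2-m_L=\kappa_f\frac{C_J}{C_T}(1-\rho_E),\qquad m_L=\kappa_s\frac{C_J}{C_T}\,\rho_E . \tag{15}$$

Here $\kappa_f=d/2$ and $\kappa_s=d(d-2)/(d-1)$ are the free values of $C_T/C_J$ from Eqn. (13). Their ratio is $\kappa_f/\kappa_s=\eta$, and so

$$m_2-(1-\eta)m_L=\kappa_f\frac{C_J}{C_T},\qquad \eta\,m_L=\kappa_f\frac{C_J}{C_T}\,\rho_E . \tag{16}$$

The quotient of these two equations is $\Delta_L=0$.

On the critical line the two-point functions have the same form as the free ones. Therefore $C_J=4N_c\,{\rm tr}\lambda^2\,D$ and $C_T=2d\,H$, which gives $\kappa_fC_J/C_T=N_c\,{\rm tr}\lambda^2\,D/H$. The first of Eqns. (16) is then $\Delta_M=0$.

#### SECOND ISOSPIN SUM RULE

Consider $\langle V^aV^bV^c\rangle=\varepsilon^{abc}\,\Gamma'$. The only isovector operator of spin one and dimension $d-1$ that overlaps with $V^c$ is $V^c$ itself. Its coefficient in $V^a(x)V^b(0)$ scales as $|x|^{1-d}$ and is again locally integrable. By the argument above, $C_JS$ is a linear function of $\Gamma'$ that is the same in every theory.

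A free isospin doublet of fermions has $S=1$ and $\rho_I=0$. A free doublet of scalars has $S=0$ and $\rho_I=1$. Normalizing their three-point functions as before, we write

$$\Gamma'=C_J\,(y_f\Gamma'_f+y_s\Gamma'_s).$$

The integrated flux equals the isospin of the state, so that

$$y_f+y_s=1,\qquad S=y_f,\qquad \rho_I=y_s. \tag{17}$$

The first equation is equivalent to the ISOSPIN sum rule. Together the three give $\Delta_I=0$, which completes the derivation of Eqn. (12).

### 2.3 *Return to Four Dimensions*

Expand $\Delta_i=\sum_{k\ge0}\epsilon^k\Delta_i^{(k)}(a)$. Eqn. (12) states that $\sum_k(-B)^k\Delta_i^{(k)}=0$. The four-dimensional value is therefore

$$\Delta_i^{(0)}=B\,K_i,\qquad K_i=\sum_{k\ge1}(-B)^{k-1}\Delta_i^{(k)}(a). \tag{18}$$

Since $\eta=3/4$ at $d=4$, these are Eqns. (7)–(9).

The order $a^p$ term of $BK_i$ needs $\Delta_i^{(k)}$ only through order $a^{p-k}$. At every order, the breaking of conformal invariance is thus fixed by strictly lower orders.

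#### LEADING TERMS OF $K_I$ AND $K_L$

These follow from the one-loop longitudinal coefficient functions [15], continued to $d$ dimensions. The angular integral gives

$$h=e^{\epsilon\gamma_E}\frac{\Gamma(1-\epsilon)}{\Gamma(2-2\epsilon)}=1+2\epsilon+\dots$$

The squared longitudinal amplitude contains a factor $1-\epsilon$ for a tagged quark and no such factor for a tagged gluon. A factor $1/(1-\epsilon)$ comes from the gluon spin average in scattering, and from the Born cross-section in annihilation. For scattering ($c$) and annihilation ($\tilde c$) one finds

$$c_L^q=4C_F\,a\,h\,(1-\epsilon)\frac{x^{1+\epsilon}}{(1-x)^{\epsilon}},\qquad c_L^g=\frac{8n_f\,a\,h}{1-\epsilon}\,x^{1+\epsilon}(1-x)^{1-\epsilon},$$

$$\tilde c_L^{\,q}=2C_F\,a\,h\,x^{-2\epsilon}(1-x)^{-\epsilon},\qquad \tilde c_L^{\,g}=\frac{8C_F\,a\,h}{1-\epsilon}\,x^{-1-2\epsilon}(1-x)^{1-\epsilon}. \tag{19}$$

The ISOSPIN sum rule is a Ward identity and holds for any $d$. To first order in $\epsilon$ we therefore have

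$$1-S=\int_0^1dx\,c_L^q=2C_Fa\,(1+2\epsilon),\qquad \rho_I=\int_0^1dx\,\tilde c_L^{\,q}=2C_Fa\,(1+5\epsilon).$$

Hence $\Delta_I^{(1)}=6C_Fa+O(a^2)$.

The second moments are $C_L^q=\frac43C_Fa(1+\frac52\epsilon)$ and $C_L^g=\frac23n_fa(1+\frac72\epsilon)$. At lowest order $(1-\Sigma_*)/\Sigma_*=4C_F/n_f$, and $\eta=\frac34(1+\frac13\epsilon)$. These give

$$\frac{\eta M_L}{W}=3C_Fa\Big(1+\frac72\epsilon\Big),\qquad \rho_E=\int_0^1dx\,x\Big(\tilde c_L^{\,q}+\frac12\tilde c_L^{\,g}\Big)=3C_Fa\Big(1+\frac{35}6\epsilon\Big).$$

Hence $\Delta_L^{(1)}=7C_Fa+O(a^2)$.

#### LEADING TERM OF $K_M$

Only free fields are needed. The spin-two amplitude for producing two real scalars along $\pm\mathbf n$ is the traceless part of $n_in_j$. Its square is $(d-2)/(d-1)$.

For two gluons of a given color, in the same normalization, the amplitude is the traceless part of

$$n_in_j\,\mathbf e_1\!\cdot\mathbf e_2+e_{1i}e_{2j}+e_{1j}e_{2i}.$$

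Its square, summed over polarizations, is

$$3(d-2)+2(d-2)^2-\frac{9(d-2)}{d-1}=\frac{d-2}{d-1}\,(2d^2-3d-8).$$

By Eqn. (13) a Dirac fermion counts as $2(d-1)$ real scalars. So at $a=0$

$$H=N_cn_f+(N_c^2-1)\frac{2d^2-3d-8}{2(d-1)}=N_cn_f+(N_c^2-1)(2-3\epsilon+\dots). \tag{20}$$

At this order $W=n_f/(n_f+4C_F)$ and $D=1$ for all $\epsilon$. This gives the last of Eqns. (10).

## 3 Comparison with Fixed Order Calculations

### 3.1 *Tests Through Order $\alpha_s^2$*

No two-loop information has been used so far, so the following comparisons are independent tests. The input series are listed in the appendix.

The SECOND ISOSPIN sum rule is [3]

$$S=1-2C_Fa+\Big(11C_F^2-\frac{182}9C_AC_F+\frac{32}9C_Fn_f\Big)a^2+\dots$$

Eqns. (7) and (10) then predict

$$\rho_I=2C_Fa+\Big(-11C_F^2+\frac{380}9C_AC_F-\frac{68}9C_Fn_f\Big)a^2+\dots \tag{21}$$

Ravindran and van Neerven [16] computed the transverse and longitudinal first moments $f_T$ and $f_L$ of the non-singlet annihilation coefficient functions. They found

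$$f_L=2C_Fa+\Big(-5C_F^2+\frac{380}9C_AC_F-\frac{68}9C_Fn_f\Big)a^2,\qquad f_T+f_L=1+3C_Fa+\dots$$

The ratio $f_L/(f_T+f_L)$ agrees with Eqn. (21) in every color factor.

From here on we set $N_c=3$ and write $n=n_f$. At $d=4$ define $U$, $w$ and $\ell$ by

$$U=\frac{9}{2a}(\gamma_{qq}+\gamma_{gg}),\qquad W=\frac{3n\,w}{U},\qquad M_L=\frac{3n\,\ell}{U}. \tag{22}$$

For the CALLAN-GROSS relation, the scattering results give

$$\frac{3\ell}{4w}=4a+\Big(\frac{2066}{15}-\frac{96}5\zeta_3-\frac{92}9n\Big)a^2+\big(4766.25-707.477\,n+18.8506\,n^2\big)a^3+\dots \tag{23}$$

Adding $BK_L=\frac{28}3\beta_0a^2+\dots$, Eqn. (8) predicts

$$\frac{\sigma_L}{\sigma_{\rm tot}}=\frac{\alpha_s}{\pi}+\Big(\frac{601}{40}-\frac65\zeta_3-\frac{37}{36}n\Big)\Big(\frac{\alpha_s}{\pi}\Big)^2+\dots \tag{24}$$

This is the result of Rijken and van Neerven [17].

For the MOMENTUM sum rule, Eqns. (9) and (10) require that $wH-DU=B\,(-24+k_1a+\dots)$, with $k_1$ a polynomial in $n$. Using the three-loop $H$ of Zoller and Chetyrkin [18], we find

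$$wH-DU=(16n-264)\,a+\Big[-\frac{55780}9-7040\zeta_3+\Big(242+\frac{1280}3\zeta_3\Big)n+\frac{1420}{81}n^2\Big]a^2+\dots$$

The first term equals $-24\beta_0a$. The bracket equals $-24\beta_1+\beta_0k_1$, with

$$k_1=-\frac{3068}9-640\zeta_3-\frac{710}{27}n. \tag{25}$$

This test ties together the three-loop anomalous dimensions, the two-loop coefficient functions and two three-loop vacuum correlators.

### 3.2 *Results at Order $\alpha_s^3$*

#### THE MEASURED MOMENTS

Eqn. (4) has a unique power series solution $\hat\Sigma(a)$. Its $k$th coefficient is obtained by dividing by $16+3n-\frac32k(33-2n)$. This cannot vanish for integer $n$, because 32 is not a multiple of 3. Any other solution differs from $\hat\Sigma$ by a target dependent constant times $a^{2(16+3n)/(99-6n)}\,(1+O(a))$.

The bracket in Eqn. (3) therefore consists of this decaying term and the target independent series

$$\hat M_k=M_k+B\,(C_k^q-C_k^g)\,\frac{a\,d\hat\Sigma/da}{\gamma_{qq}+\gamma_{gg}}. \tag{26}$$

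Thus Eqns. (8) and (9) also hold for $\hat M_k$, with explicit shifts of $K_L$ and $K_M$. Evaluating Eqn. (26) with the published coefficients gives

$$\hat M_2=\frac{3n}{16+3n}\left[1-\binom{1.086}{2.029}\frac{\alpha_s}{\pi}-\binom{2.021}{4.045}\Big(\frac{\alpha_s}{\pi}\Big)^2-\binom{3.314}{3.925}\Big(\frac{\alpha_s}{\pi}\Big)^3\right],$$

$$\hat M_L=\frac{3n}{16+3n}\left[1.333\,\frac{\alpha_s}{\pi}+\binom{6.300}{6.067}\Big(\frac{\alpha_s}{\pi}\Big)^2+\binom{43.20}{37.22}\Big(\frac{\alpha_s}{\pi}\Big)^3\right]. \tag{27}$$

The upper entries are for three flavors and the lower entries for four.

#### LONGITUDINAL FRACTIONS

At order $a^3$ the next term of each $K_i$ enters multiplied by $\beta_0$. It drops out at $n=33/2$, where $\beta_0=0$ and $\beta_1=-107$. Denote the coefficient of $a^3$ by a subscript 3. Eqn. (7) gives $\rho_{I,3}=-S_3+8\beta_1$ at this point, and Eqn. (8) is used in the same way:

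$$\rho_{I,3}\big|_{n=33/2}=-\frac{39752}{27}+\frac{22496}{27}\zeta_3-\frac{51520}{27}\zeta_5,\qquad \rho_{E,3}\big|_{n=33/2}=-2773.7 . \tag{28}$$

The second number can be checked against the three-loop annihilation coefficient functions of He, Xing, Yang and Zhu [19]. We have not made that comparison. The first involves the quark minus antiquark combination, which is not among those given in [19].

#### THE FOUR-LOOP CENTRAL CHARGE

At $n=33/2$ the series in Eqn. (9) are

$$\begin{aligned}
w&=1+7.759259\,a-357.347012\,a^2-1005.24465\,a^3,\\
U&=65.5+396.231481\,a-26947.5997\,a^2-111201.963\,a^3,\\
D&=1+4a+\tfrac43a^2-1782.3331\,a^3,\\
H&=65.5+150\,a-465\,a^2+H_3\,a^3 .
\end{aligned}$$

The $a^3$ term of $wH-DU$ must equal $-24\beta_2+\beta_1k_1=202335.08$. Therefore

$$H_3\big|_{n=33/2}=202335.08-335206.87+123053.63=-9818.2 . \tag{29}$$

This is a four-loop property of $\langle TT\rangle$, a correlator that to our knowledge has been computed only to three loops [18].

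It is exactly what is needed at the Banks-Zaks fixed point [20], where the central charge is $c=H/20$. With $\delta=33/2-n$, the four-loop beta-function [21] vanishes at

$$a=6.230530\times10^{-3}\,\delta+1.764866\times10^{-4}\,\delta^2+9.00347\times10^{-5}\,\delta^3+\dots$$

Inserting this gives the scheme independent expansion

$$c=\frac{131}{40}-0.103271\,\delta-4.4249\times10^{-3}\,\delta^2-2.229\times10^{-4}\,\delta^3+O(\delta^4). \tag{30}$$

The terms through $\delta^2$ follow from [18]. The last term is new.

## 4 Conclusions

The SECOND ISOSPIN sum rule, the MOMENTUM sum rule and the second moment of the CALLAN-GROSS relation obey identities valid to all orders in perturbative QCD. With the Adler and Crewther results, each unpolarized sum rule governed by a conserved operator now has such an identity. The term proportional to the beta-function is fixed by lower orders through Eqn. (18). As a result, the complete two-loop longitudinal cross-sections in annihilation follow from the scattering sum rules and a few one-loop integrals.

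We have computed the $K_i$ only at leading order, apart from the coefficient (25), which was extracted from known results. Extending Eqns. (28) and (29) to arbitrary $n_f$ requires the order $\epsilon$ terms of the preceding order in $a$.

The relations concern leading twist. They do not reduce the higher twist uncertainty in determinations of $\alpha_s$. Nor do they apply to the VALENCE ISOSPIN (Gottfried) sum rule or to the singlet part of the SPIN sum rules, since no conserved operator governs these.

## Appendix

All formulae are for $N_c=3$, $d=4$ and traceless $\lambda$. The beta-function coefficients are [21]

$$\beta_0=11-\tfrac23n,\qquad \beta_1=102-\tfrac{38}3n,\qquad \beta_2=\tfrac{2857}2-\tfrac{5033}{18}n+\tfrac{325}{54}n^2,$$

and $\beta_3=31649.78$ at $n=33/2$.

The second moments are [4,5]

$$\begin{aligned}
\gamma_{qq}={}&\tfrac{32}9a+(48.32921811-5.135802469n)a^2+(859.4478372-175.6499860n-4.674897120n^2)a^3\\
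&+(16663.2255-4439.14375n+202.555472n^2+6.37539072n^3)a^4,\\
\gamma_{gg}/n={}&\tfrac23a+7.543209877a^2+(37.62337275-12.11248285n)a^3\\
&+(654.462778-245.610620n+0.92499097n^2)a^4,\\
C_2^q={}&1+\tfrac49a+(17.69376589-7.522633745n)a^2+(442.7409693-244.2419709n+9.355776893n^2)a^3,\\
C_2^g/n={}&-\tfrac12a-8.918338961a^2+(-130.7340963+29.37933515n)a^3,\\
C_L^q={}&\tfrac{16}9a+(56.75530152-8.493827161n)a^2+(2544.598087-635.6161961n+29.80901288n^2)a^3,\\
C_L^g/n={}&\tfrac23a+12.94776709a^2+(407.280632-20.23959748n)a^3 .
\end{aligned}$$

The combinations of Eqn. (22), with the analytic coefficients used through order $a^2$, are

$$\begin{aligned}
w={}&1+\tfrac{419}{54}a+\Big(\tfrac{600383}{2916}-\tfrac{1940}9\zeta_3-\tfrac{1493}{81}n\Big)a^2+(-2152.97665-61.877954n+7.9659072n^2)a^3,\\
\ell={}&\tfrac{16}3a+\Big(\tfrac{91136}{405}-\tfrac{128}5\zeta_3-\tfrac{368}{27}n\Big)a^2+(7257.34720-1147.36250n+25.134116n^2)a^3,\\
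U={}&16+3n+\Big(\tfrac{5872}{27}+\tfrac{65}6n\Big)a+\Big[\tfrac{2757104}{729}+\tfrac{640}9\zeta_3+\Big(\tfrac{401095}{972}-860\zeta_3\Big)n-\tfrac{6119}{81}n^2\Big]a^2\\
&+(74984.515-17031.0644n-193.748165n^2+32.8517176n^3)a^3 .
\end{aligned}$$

The vacuum correlators are [18,22]

$$\begin{aligned}
H={}&16+3n+\Big(-\tfrac{320}3+\tfrac{140}9n\Big)a\\
&+\Big[-\tfrac{1072}9-6336\zeta_3+\Big(\tfrac{20246}{27}-144\zeta_3\Big)n+\Big(-\tfrac{3784}{81}+32\zeta_3\Big)n^2\Big]a^2,\\
D={}&1+4a+\Big[\tfrac{730}3-176\zeta_3+\Big(-\tfrac{44}3+\tfrac{32}3\zeta_3\Big)n\Big]a^2+(1167.5323-269.814176n+5.5172397n^2)a^3 .
\end{aligned}$$

In the notation of [18], $H=-320\pi^2\,Q^2\,dC_0^{(T)}/dQ^2$.

The third order coefficient of the SECOND ISOSPIN sum rule is [3]

$$\frac{S_3}{64}=-\frac{4075}{108}+\frac{622}{27}\zeta_3-\frac{680}{27}\zeta_5+\Big(\frac{3565}{648}-\frac{59}{27}\zeta_3+\frac{10}3\zeta_5\Big)n-\frac{155}{972}n^2 .$$
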